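# A short proof of Clark's theorem on lattice-linear monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark proved that a monomial ideal is lattice-linear if and only if Tchernev's poset construction on its lcm-lattice is its minimal free resolution. We give a self-contained proof of about one page. We map the minimal resolution directly to the order complex of the lattice, using the recursion that defines barycentric subdivision. The proof uses neither the Taylor resolution nor the crosscut theorem, and it assumes no formula for Betti numbers.

## 1. The theorem

Let $k$ be a field, let $R=k[x_1,\dots,x_n]$ with its $\mathbb Z^n$-grading, and let $N\subsetneq R$ be a monomial ideal. The *lcm-lattice* $L\subset\mathbb N^n$ consists of the exponent vectors of the least common multiples of subsets of the minimal generators of $N$. It is ordered componentwise and has least element $0$. We write $\lambda\lessdot\alpha$ when $\alpha$ covers $\lambda$ in $L$.

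Let $F$ be the minimal multigraded free resolution of $R/N$, with $F_0=R$. Recall that the degree of every homogeneous basis element of $F_i$ lies in $L$. This is clear for $i\le1$. For $i\ge2$, the image of such an element is a minimal generator of $\ker(F_{i-1}\to F_{i-2})$, so it is not divisible by a variable. Its degree is therefore the join of the degrees of the basis elements occurring in it.

**Definition.** The ideal $N$ is *lattice-linear* if the modules $F_i$ have homogeneous bases such that $\deg w\lessdot\deg v$ whenever the basis element $w$ occurs in the differential of the basis element $v$.

We next recall Tchernev's *poset construction* [Cl]. Let $D_\alpha$ and $\Delta_\alpha$ be the order complexes of the intervals $(0,\alpha]$ and $(0,\alpha)$ of $L$. Write $\varnothing$ for the empty simplex and $d$ for the simplicial boundary map. Put

$$E_{0,0}=k\cdot\varnothing,\qquad E_{i,\alpha}=\widetilde H_{i-2}(\Delta_\alpha;k)\quad(i\ge1,\ \alpha\ne0),$$

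and let all other $E_{i,\alpha}$ be zero. For $\lambda\lessdot\alpha$, define $\varphi^{\alpha,\lambda}:E_{i,\alpha}\to E_{i-1,\lambda}$ as follows.

- If $i=1$ and $\lambda=0$, both spaces are $k\cdot\varnothing$ and the map is the identity.
- If $i\ge2$ and $\lambda\ne0$, write a cycle of $\Delta_\alpha$ as $z=z'+z''$, with $z'$ supported on $D_\lambda$ and $z''$ supported on $\bigcup_{\beta\lessdot\alpha,\ \beta\ne\lambda}D_\beta$. Set
$$\varphi^{\alpha,\lambda}[z]=[dz']. \tag{1}$$
This is a Mayer–Vietoris connecting map followed by inclusion into $\Delta_\lambda$, so it is independent of the choices.
- In the remaining cases the target is zero.

The sequence $\mathbb F(\deg)$ has terms $\bigoplus_\alpha R(-\alpha)\otimes_k E_{i,\alpha}$ and maps

$$1\otimes e\longmapsto\sum_{\lambda\lessdot\alpha}x^{\alpha-\lambda}\otimes\varphi^{\alpha,\lambda}(e)\qquad(e\in E_{i,\alpha}).$$

It is not assumed to be a complex.

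**Theorem 1** (Clark [Cl, Theorem 3.3 in the journal version]). *The ideal $N$ is lattice-linear if and only if $\mathbb F(\deg)$ is a minimal free resolution of $R/N$.*

## 2. Earlier proofs and what is new

I know of three earlier proofs. All of them replace the order complexes $\Delta_\alpha$ by complexes whose vertices are the atoms of $L$.

- **Clark [Cl]** invokes the crosscut theorem [Bj, Theorem 10.8]. By a chain-level computation with subdivision and simplicial approximation, he shows that the crosscut equivalence commutes with the maps (1). He then splits $F$ off the Taylor resolution, identifies pieces of the Taylor resolution with crosscut complexes, and chases a diagram.
- **Wood [Wo]** extends the theorem to the Betti poset. He uses the crosscut theorem, the Betti number formula of Gasharov, Peeva and Welker [GPW], the comparison between the Betti poset and $L$ from [CM, TV], and a further comparison of complexes on the atoms.
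- **Chen [Ch, §4.1]** rewrites the construction in terms of crosscut complexes and gives a different proof. It is part of his theory of Taylor bases, which describe embeddings of $F$ in the Taylor resolution.

The contribution of this note is a proof of Theorem 1 with no intermediate complex. The formula

$$f(v)=(\deg v)*f(\partial v),$$

where $*$ denotes a cone, maps the minimal resolution straight to the order complex. This formula and one induction replace the Taylor resolution, its splitting, the crosscut theorem, and the compatibility of the crosscut equivalence with (1). The only homological tools needed are the long exact sequence and the five lemma. The proof also yields the formula of [GPW] along the way.

Several ideas are borrowed. The recursion for $f$ is the classical one for barycentric subdivision [Mu, §17], applied here to a resolution that need not have cells. Setting the variables equal to $1$ gives the *frame* of Peeva and Velasco [PV]. The induction is a standard Mayer–Vietoris argument. The idea of sending $v$ to the class of its boundary, and the closing computation (5), are adapted from Clark, who carries them out inside the Taylor complex.

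Section 3 contains the whole proof. Section 4 gives by-products and is not needed for Theorem 1.

## 3. Proof of Theorem 1

If $\mathbb F(\deg)$ is a minimal free resolution of $R/N$, then any bases of the spaces $E_{i,\alpha}$ show that $N$ is lattice-linear.

For the converse, fix bases of $F$ as in the definition. Let $V_{i,\alpha}$ be the $k$-span of the basis elements of $F_i$ of degree $\alpha$. The only nonzero such space with $i=0$ or $\alpha=0$ is $V_{0,0}=k\cdot1$. By minimality, the differential of $F$ has the form

$$v\longmapsto\sum_{\lambda<\alpha}x^{\alpha-\lambda}v_\lambda\qquad(v\in V_{i,\alpha},\ \ v_\lambda\in V_{i-1,\lambda}). \tag{2}$$

Setting all variables equal to $1$ makes $V=\bigoplus V_{i,\alpha}$ a complex of vector spaces, with $\partial v=\sum_{\lambda<\alpha}v_\lambda$.

A *lower set* is a nonempty downward closed subset $J\subseteq L$. It determines two complexes:

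- $V(J)$, the subcomplex of $V$ spanned by the $V_{i,\alpha}$ with $\alpha\in J$;
- $C(J)$, the augmented simplicial chain complex of the order complex of $J\setminus\{0\}$, graded by the number of vertices.

For $J=L_{\le\alpha}$ we write $V_{\le\alpha}$ and $C_{\le\alpha}$, and similarly for $J=L_{<\alpha}$. Thus $E_{i,\alpha}=H_{i-1}(C_{<\alpha})$ for $\alpha\ne0$. The two families share one property:

$$V_{\le\alpha}\ \text{ and }\ C_{\le\alpha}\ \text{ are exact for every }\alpha\neq0. \tag{3}$$

Indeed, multiplying each $V_{i,\lambda}$ by $x^{\alpha-\lambda}$ identifies $V_{\le\alpha}$ with the degree $\alpha$ part of $F$, which is exact because $(R/N)_\alpha=0$. The complex $C_{\le\alpha}$ is exact because $D_\alpha$ is a cone.

**Step 1. A chain map $f:V\to C(L)$.**

For $c\in C_{<\alpha}$, let $\alpha*c\in C_{\le\alpha}$ be obtained by inserting $\alpha$ as the first vertex of each oriented simplex. Then $d(\alpha*c)=c-\alpha*dc$. Define a linear map $f$ by recursion on $i$:

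$$f(1)=\varnothing,\qquad f(v)=\alpha*f(\partial v)\quad(v\in V_{i,\alpha},\ i\ge1). \tag{4}$$

We check inductively that $f(v)\in C_{\le\alpha}$ and $df(v)=f(\partial v)$. Since $\partial v\in V_{<\alpha}$, the induction hypothesis gives $f(\partial v)\in C_{<\alpha}$ and $df(\partial v)=f(\partial\partial v)=0$. So the cone in (4) is defined, lies in $C_{\le\alpha}$, and has boundary $f(\partial v)$.

**Step 2. For every lower set $J$, the map $f:V(J)\to C(J)$ is an isomorphism on homology.**

Use induction on $|J|$, and let $\alpha$ be a maximal element of $J$. If $J=L_{\le\alpha}$, then either $\alpha=0$ and $f$ is the isomorphism $1\mapsto\varnothing$, or both complexes are exact by (3).

Otherwise $L_{<\alpha}$, $L_{\le\alpha}$ and $J'=J\setminus\{\alpha\}$ are smaller lower sets. For both $X=V$ and $X=C$, inspection of the bases shows that $X_{\le\alpha}$ and $X(J')$ have sum $X(J)$ and intersection $X_{<\alpha}$. This gives exact sequences

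$$0\longrightarrow X_{<\alpha}\longrightarrow X_{\le\alpha}\oplus X(J')\longrightarrow X(J)\longrightarrow0,$$

and $f$ maps the sequence for $V$ to the sequence for $C$. The five lemma, applied to the long exact sequences, completes the induction.

**Step 3. The isomorphism $F\cong\mathbb F(\deg)$.**

Let $\alpha\ne0$. The complex $V_{\le\alpha}$ is exact, and $V_{\le\alpha}/V_{<\alpha}$ has zero differential. Hence the connecting map $V_{i,\alpha}\to H_{i-1}(V_{<\alpha})$, $v\mapsto[\partial v]$, is bijective. By Step 2, so is

$$\psi:V_{i,\alpha}\longrightarrow E_{i,\alpha},\qquad\psi(v)=[f(\partial v)].$$

Put also $\psi(1)=\varnothing$.

Let $v\in V_{i,\alpha}$ with $i\ge2$, and let $0\ne\lambda\lessdot\alpha$. By lattice-linearity, $f(\partial v)=\sum_{\beta\lessdot\alpha}f(v_\beta)$. Each $f(v_\beta)$ is supported on $D_\beta$, so we may take $z'=f(v_\lambda)$ in (1). Therefore

$$\varphi^{\alpha,\lambda}\psi(v)=[df(v_\lambda)]=[f(\partial v_\lambda)]=\psi(v_\lambda). \tag{5}$$

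The equality $\varphi^{\alpha,\lambda}\psi(v)=\psi(v_\lambda)$ also holds for $i=1$ and $\lambda=0$, where both sides are $f(v_0)$. In the remaining cases both sides lie in the zero space.

Comparing with (2), we see that the $R$-linear extension of $\psi$ is a multigraded isomorphism $F\to\mathbb F(\deg)$ that commutes with the maps. So $\mathbb F(\deg)$ is a minimal free resolution of $R/N$. ∎

**Example.** Let $N=(x,y,z)$, so that $F$ is the Koszul complex. Label the elements of $L$ by monomials. Then $f(e_x)=\langle x\rangle$ and $f(e_{xy})=\langle xy,y\rangle-\langle xy,x\rangle$. The class $\psi(e_{xyz})$ is represented by $f(e_{yz}-e_{xz}+e_{xy})$, the fundamental cycle of the hexagon $\Delta_{xyz}$.

## 4. By-products

### 4.1. Arbitrary ideals and other posets

The proof never used meets or joins in $L$. It used lattice-linearity only in the choice of $z'$. It therefore gives more with almost no extra work.

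**Proposition 2.** *Let $N\subsetneq R$ be any monomial ideal, and fix any homogeneous bases of $F$. Let $P\subset\mathbb N^n$ be a finite set that contains the degrees of all basis elements and satisfies $x^\alpha\in N$ for $0\ne\alpha\in P$. Then the poset construction on $P$ is isomorphic to the sequence obtained from $F$ by keeping in (2) only the terms with $\lambda\lessdot\alpha$ in $P$.*

*Proof.* Replace $L$ by $P$. Statement (3), Steps 1 and 2, and the bijectivity of $\psi$ are unchanged. It remains to prove that $\varphi^{\alpha,\lambda}\psi(v)=\psi(v_\lambda)$ for $i\ge2$ and $0\ne\lambda\lessdot\alpha$.

Every $\mu<\alpha$ with $\mu\not\le\lambda$ satisfies $\mu\le\beta\lessdot\alpha$ for some $\beta\ne\lambda$. So for $z=f(\partial v)$ we may take $z'=\sum_{\mu\le\lambda}f(v_\mu)$ in (1). For $\mu<\lambda$, the chain $df(v_\mu)$ is a boundary in $\Delta_\lambda$. Hence $[dz']=[df(v_\lambda)]=\psi(v_\lambda)$. ∎

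Taking $P$ to be the set of degrees of the basis elements gives Wood's theorem [Wo]: the poset construction on the Betti poset is the minimal resolution exactly when, in some bases, the differential involves only covers of that poset.

Taking dimensions gives

$$\beta_{i,\alpha}(R/N)=\dim_k\widetilde H_{i-2}(\Delta_\alpha;k)\qquad(0\ne\alpha\in P).$$

This is the formula of [GPW] for the lcm-lattice and of [CM, TV] for the Betti poset. Chen [Ch, §4.2] has an approximation theorem in the spirit of Proposition 2, for a variant of the poset construction.

### 4.2. The crosscut version

Clark also defines the construction with $D_\alpha$ replaced by the full simplex $G_\alpha$ on the atoms $a\le\alpha$ of $L$, and with $\Delta_\alpha$ replaced by $\bigcup_{\lambda<\alpha}G_\lambda$. The same proof covers this version.

Let $C(J)$ now be the augmented chain complex of $\bigcup_{\alpha\in J}G_\alpha$. Statement (3) holds because a nonempty simplex is acyclic. The sequence in Step 2 is exact because $G_\alpha\cap G_\beta=G_{\alpha\wedge\beta}$. For each $\alpha\ne0$, choose an atom $a_\alpha\le\alpha$ and replace (4) by

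$$f(v)=a_\alpha*f(\partial v),$$

reading a simplex with a repeated vertex as zero. The identity $d(a*c)=c-a*dc$ still holds, and the rest of the proofs of Theorem 1 and Proposition 2 is unchanged.

### 4.3. A criterion that does not mention bases

Formula (4) also leads to the following criterion, which I have not found in the literature. For $0\ne\alpha\in L$, let $Z_\alpha$ be the graded space of cycles of $\Delta_\alpha$ that are linear combinations of facets, that is, of maximal chains of $(0,\alpha)$. No facet occurs in a boundary, so the map $Z_\alpha\to\widetilde H_*(\Delta_\alpha;k)$ is injective.

**Proposition 3.** *The ideal $N$ is lattice-linear if and only if $Z_\alpha\to\widetilde H_*(\Delta_\alpha;k)$ is surjective for every $\alpha\ne0$.*

*Proof.* Suppose that $N$ is lattice-linear and $v\in V_{i,\alpha}$. By (4) and induction on $i$, the cycle $f(\partial v)$ is a combination of maximal chains of $(0,\alpha)$. Surjectivity then follows from that of $\psi$.

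Conversely, assume surjectivity. Put $W_0=k\cdot\varnothing$ and $W_\alpha=\alpha*Z_\alpha$ for $\alpha\ne0$. For $z\in Z_\alpha$ we have $d(\alpha*z)=z$. If $\alpha$ is an atom, then $z\in W_0$. Otherwise, sorting simplices by their largest vertex gives

$$z=\sum_{\lambda\lessdot\alpha}\lambda*z_\lambda,$$

where $z_\lambda$ is a combination of facets of $\Delta_\lambda$. The part of $dz=0$ that involves the vertex $\lambda$ is $-\lambda*dz_\lambda$, so $z_\lambda\in Z_\lambda$. In both cases,

$$dW_\alpha\subseteq\bigoplus_{\lambda\lessdot\alpha}W_\lambda. \tag{6}$$

Thus $W(J)=\bigoplus_{\alpha\in J}W_\alpha$ is a subcomplex of the complex $C(J)$ of Section 3.

The inclusion $W(J)\subseteq C(J)$ is an isomorphism on homology, by induction on $|J|$. This is clear for $J=\{0\}$. If $\alpha\ne0$ is maximal in $J$, the map

$$W(J)/W(J\setminus\{\alpha\})\longrightarrow C(J)/C(J\setminus\{\alpha\})$$

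is, up to shift and sign, the inclusion $Z_\alpha\to C_{<\alpha}$. This is an isomorphism on homology by hypothesis, and the five lemma applies. In particular, $W(L_{\le\alpha})$ is exact for $\alpha\ne0$.

Now form the complex $\bigoplus_\alpha R(-\alpha)\otimes_k W_\alpha$ by multiplying each component $W_\alpha\to W_\lambda$ of $d$ by $x^{\alpha-\lambda}$. Its part of degree $b\in\mathbb N^n$ is $W(L_{\le\alpha})$, where $\alpha$ is the largest element of $L$ with $\alpha\le b$. This part is exact if $x^b\in N$, and is $k$ in homological degree $0$ otherwise. So the complex resolves $R/N$. By (6) it is minimal, and $N$ is lattice-linear. ∎

When every $\Delta_\alpha$ has homology only in its top dimension, $W(L)$ is, up to shift, the augmented conic chain complex of Clark and Tchernev. They prove the corresponding comparison with the order complex in [CT, §1].

## References

[Bj] A. Björner, *Topological methods*, in Handbook of Combinatorics, North-Holland, 1995, 1819–1872.

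[Ch] R.-X. Chen, *Lcm-lattice, Taylor bases and minimal free resolutions of a monomial ideal*, arXiv:1901.05865.

[Cl] T. B. P. Clark, *Poset resolutions and lattice-linear monomial ideals*, J. Algebra 323 (2010), 899–919; arXiv:0806.4532, with an appendix by A. Tchernev. Section 2 above describes the proof in the arXiv version.

[CM] T. B. P. Clark and S. Mapes, *The Betti poset in monomial resolutions*, arXiv:1407.5702.

[CT] T. B. P. Clark and A. B. Tchernev, *Minimal free resolutions of monomial ideals and of toric rings are supported on posets*, arXiv:1510.01962.

[GPW] V. Gasharov, I. Peeva and V. Welker, *The lcm-lattice in monomial resolutions*, Math. Res. Lett. 6 (1999), 521–532.

[Mu] J. R. Munkres, *Elements of Algebraic Topology*, Addison-Wesley, 1984.

[PV] I. Peeva and M. Velasco, *Frames and degenerations of monomial resolutions*, Trans. Amer. Math. Soc. 363 (2011), 2029–2046.

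[TV] A. Tchernev and M. Varisco, *Modules over categories and Betti posets of monomial ideals*, arXiv:1308.1434.

[Wo] D. Wood, *Betti-linear ideals*, arXiv:1510.08402.
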